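\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title[Chen's theorem from one polynomial]{Chen's theorem for Markoff graphs from one polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Chen says that, for a prime $p\neq 3$, the size of each connected component of the Markoff graph mod $p$ is a multiple of $p$. Together with an estimate of Bourgain, Gamburd, and Sarnak, this shows that the graph is connected once $p$ is large. Martin found an elementary proof based on piecewise defined weights. We reduce his argument to the evaluation of one polynomial, whose terms cancel along edges and whose value at every vertex is $3$. The evaluation requires no division into cases.
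\end{abstract}

\maketitle

\section{Introduction}

The Markoff equation
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2=3xyz
\end{equation}
is quadratic in each of its variables. At a solution $(x,y,z)$, the other roots of the three quadratics are
\begin{equation}\label{eq:vieta}
x'=3yz-x,\qquad y'=3xz-y,\qquad z'=3xy-z.
\end{equation}
The three Vieta involutions send $(x,y,z)$ to the solutions $(x',y,z)$, $(x,y',z)$, and $(x,y,z')$. For a prime $p$, the Markoff graph $\cG_p$ has the solutions in $\bF_p^3\setminus\{(0,0,0)\}$ as its vertices, each joined to its three images.

Markoff showed that these involutions produce every positive integer solution from $(1,1,1)$ \cite{markoff}. So the following conjecture asserts that every vertex of $\cG_p$ is the reduction of such a solution.

\begin{conjecture}[Baragar \cite{baragar}]
For every prime $p$, the graph $\cG_p$ has a single connected component.
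\end{conjecture}

Two theorems together settle the conjecture for large $p$. The first leaves few vertices unaccounted for, and the second rules out small components.

\begin{theorem}[Bourgain--Gamburd--Sarnak \cite{BGS1,BGS2}]\label{thm:BGS}
Let $\varepsilon>0$. If $p$ is large enough in terms of $\varepsilon$, then the group generated by the Vieta involutions and the coordinate permutations has an orbit that omits at most $p^\varepsilon$ vertices of $\cG_p$.
\end{theorem}

\begin{theorem}[Chen \cite{chen}]\label{thm:chen}
If $p\neq 3$ is prime and $\cC$ is a connected component of $\cG_p$, then $p$ divides the number $|\cC|$ of its vertices. Consequently, $\cG_p$ is connected for all but finitely many primes $p$.
\end{theorem}

(The prime $3$ has to be excluded, since $\cG_3$ is the cube on the eight vertices $(\pm1,\pm1,\pm1)$.)

The consequence is drawn in the usual way, and this is our only use of Theorem~\ref{thm:BGS}. Take $\varepsilon=\frac12$. The omitted vertices form a union of components and number fewer than $p$, so there are none. Coordinate permutations are automorphisms of $\cG_p$ that fix $(1,1,1)$, so the orbit of $(1,1,1)$ is just its component, which is therefore all of $\cG_p$. Eddy, Fuchs, Litman, Martin, and Tripeny made the lower bound on $p$ explicit \cite{eddy}, and a recent preprint of Jabara gives a computer-assisted proof of the whole conjecture \cite{jabara}. Both works rely on the divisibility in Theorem~\ref{thm:chen}.

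Chen obtained that divisibility from moduli of covers of elliptic curves. Martin then gave an elementary proof for $p>3$ \cite{martin}, which was extended to related surfaces in \cite{CLM}. The most compact version we know is \cite[Lemma 2.1]{jabara}. Martin gives each vertex a weight $f_1$, equal to $x/(3yz)$ if $yz\neq0$ and to $\frac12$ otherwise, and two analogous weights $f_2,f_3$. (The quotients go back to Penner \cite{penner}, and Bowditch summed them over the Markoff tree to prove McShane's identity \cite{bowditch}.) He establishes one identity at vertices and another along edges, checks each separately where a coordinate vanishes, and compares the two resulting formulas for the total weight of a component.

The purpose of this note is to simplify that proof. We count vertices by summing a polynomial, as in the Chevalley--Warning theorem. The underlying cancellation is still Martin's: for $p>3$, the three terms of the polynomial \eqref{eq:F} take the values $3-6f_i$. What we gain is that no exceptional values have to be chosen, only one identity has to be verified, and a single computation verifies it at every vertex. Zero coordinates need no separate treatment because the one coordinate that might vanish is only ever inverted against its own square, and $x^{p-2}\cdot x^2=x$ holds even at $x=0$. Nothing is divided by $2$, so the prime $2$ is covered as well.

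\section{Proof of Theorem \ref{thm:chen}}

\begin{proof}
With $x',y',z'$ as in \eqref{eq:vieta}, consider the symmetric polynomial
\begin{equation}\label{eq:F}
F=(x'-x)(yz)^{p-2}+(y'-y)(xz)^{p-2}+(z'-z)(xy)^{p-2}.
\end{equation}
Its first term vanishes when $x'=x$, and otherwise takes opposite values at the two neighbors $(x,y,z)$ and $(x',y,z)$. That term therefore sums to zero over $\cC$, and so do the other two.

Now evaluate $F$ at any vertex of $\cG_p$. By \eqref{eq:markoff}, at least two coordinates are nonzero, say $y$ and $z$. Fermat's little theorem and \eqref{eq:markoff} give
\begin{align*}
yzF&=x'-x+x^{p-2}\bigl(y(y'-y)+z(z'-z)\bigr)\\
&=x'-x+2x^{p-2}(3xyz-y^2-z^2)\\
&=x'-x+2x^p=x'+x=3yz.
\end{align*}
Thus $F=3$ at every vertex, and $3|\cC|=\sum_{\cC}F=0$ in $\bF_p$. Since $p\neq3$, it follows that $p$ divides $|\cC|$.
\end{proof}

\end{document}
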